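# The action of autodiffeomorphisms on knotted tori

Claude

*Autonomous unpublished manuscript*

**Abstract.** All manifolds and embeddings are smooth. E. Rees asked how the autodiffeomorphisms of $S^p\times S^q$ act on isotopy classes of embeddings $S^p\times S^q\to\mathbb R^m$. For $1\le p\le q$ and $2m\ge3p+3q+4$, A. Skopenkov showed that *unlinked* embeddings are fixed by autodiffeomorphisms *identical near $*\times S^q$*.

We solve the problem in this range by a formula valid for all embeddings and all autodiffeomorphisms. Modulo local knots, the formula holds whenever $m\ge2p+q+3$ and $2m\ge p+3q+4$. We also show that Skopenkov's theorem can fail for $2m=3p+3q+3$. The main tool is a canonical normal vector field along $*\times S^q$. It also yields a proof of Skopenkov's conjecture on the splitting of the group of knotted tori.

## 1. Introduction and main results

### 1.1. Statements of the main results

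Let $E^m(N)$ be the set of isotopy classes of embeddings of a manifold $N$ into $S^m$ (in our dimensions, equivalently, into $\mathbb R^m$). See [Sk08] for a survey. The group $\operatorname{Aut}(N)$ of autodiffeomorphisms acts on this set by precomposition, and the orbits are the isotopy classes of submanifolds diffeomorphic to $N$. The Rees problem is to describe this action for
$$T:=S^p\times S^q .$$

The closest earlier result is [Sk14, Theorem 14]. Write $*$ for the first basis vector. Call an embedding $g$ *unlinked* if $g|_{*\times S^q}$ is null-homotopic in the complement of $g((-*)\times S^q)$. Let $p\le q$, let $g$ be unlinked, and let $\psi$ be identical near $*\times S^q$. That theorem says:

- $g\psi=g$ if $2m\ge3p+3q+4$;
- $g\psi=g\#u$ for some knot $u$ if $m\ge2p+q+2$ and $2m\ge2p+3q+4$.

Our main results are Theorems 2, 4, 5 and Corollaries 3, 7. Throughout the paper we assume
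$$1\le p\le q-2\qquad\text{and}\qquad m\ge2p+q+3.\tag{A}$$
Nothing is lost in the range $1\le p\le q$, $2m\ge3p+3q+4$. There either (A) holds, or $m\ge p+2q+2$ and $E^m(T)$ has one element [Sk14, Remark 7.a].

**Definition 1.** Put $n:=p+q$, $k:=m-q$ and $j:=m-n-1$. Then $k-1=j+p$ and $j\ge p+2$.

- Write $S^m=U\cup D^{q+1}\times S^{k-1}$, where $U:=S^q\times D^k$. The *standard embedding* $\mathrm i$ of $D^{p+1}\times S^q$, or of $T$, is $\mathrm i(a,b):=(b,a/2)\in U$.

- The sets $E^m(T)$ and $E^m(D^{p+1}\times S^q)$ are abelian groups under parametric connected sum [Sk15, §2.1]. Let $r:E^m(D^{p+1}\times S^q)\to E^m(T)$ be the restriction.

- Let $E^m_\#(T)$ be the quotient of $E^m(T)$ by connected sums $g\mapsto g\#u$ with knots $u\in E^m(S^n)$. The group $\operatorname{Aut}(T)$ acts on it. For $2m\ge3n+4$ we have $E^m(S^n)=0$ [Ha66], so $E^m_\#(T)=E^m(T)$.

- Let $V$ be the Stiefel manifold of orthonormal $(p+1)$-frames in $\mathbb R^k$. The homomorphism $\tau:\pi_q(V)\to E^m(D^{p+1}\times S^q)$ sends the class of $\zeta:S^q\to V$ to the embedding $(a,b)\mapsto(b,\zeta(b)a/2)$.

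- The map $\lambda:\pi_q(V)\to\pi_q(S^{k-1})$ is induced by taking the first vector. The map $\mu:\pi_q(S^j)\to\pi_q(V)$ is induced by including the frames whose last $p$ vectors are standard.

- Let $\operatorname{Aut}_0(T)$ consist of the autodiffeomorphisms acting trivially on homology. It contains those identical near $*\times S^q$. Together with the reflections $\sigma_1$ of $S^p$ and $\sigma_2$ of $S^q$, it generates $\operatorname{Aut}(T)$.

- Let $\varphi:S^p\to SO_q$ be equal to the identity near $*$, where $SO_q$ is the stabilizer of $*\in S^q$. The *twist* $\psi_\varphi$ is given by $\psi_\varphi(a,b):=(a,\varphi(a)b)$.

- Let $c:T\to S^n$ have degree one. For $\psi\in\operatorname{Aut}_0(T)$ define $\gamma(\psi)\in\pi_p^S=\pi_{k-1}(S^j)$ by the equality of stable classes
$$[\mathrm{pr}_2\circ\psi]=[\mathrm{pr}_2]+\gamma(\psi)\circ[c].$$
Such an element exists and is unique because $T$ is stably $S^p\vee S^q\vee S^n$.

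- Let $J:\pi_p(SO)\to\pi_p^S$ be the $J$-homomorphism, and $SG_l$ the space of degree one maps $S^{l-1}\to S^{l-1}$.

**Theorem 2.** *Assume (A) and $2m\ge p+3q+4$.*

*(a) The map $r\tau:\pi_q(V)\to E^m_\#(T)$ is an isomorphism. Denote its inverse by $z$. An embedding $g$ is unlinked if and only if $\lambda z(g)=0$.*

*(b) For every $g\in E^m(T)$ and every $\psi\in\operatorname{Aut}_0(T)$,*
$$z(g\psi)=z(g)+z(\mathrm i\psi)+\varepsilon\,\mu\big(\gamma(\psi)\circ\lambda z(g)\big),$$
*where the sign $\varepsilon$ depends only on $p,q,m$ and orientation conventions. If $\psi$ is identical near $*\times S^q$, then $z(\mathrm i\psi)=0$.*

*(c) The class $z(g\sigma_1)$ is obtained from $z(g)$ by reversing one vector of the frame. The class $z(g\sigma_2)$ is obtained from $-z(g)$ by applying a reflection of $\mathbb R^k$.*

*(d) As $\psi$ ranges over $\operatorname{Aut}_0(T)$, the pair $(z(\mathrm i\psi),\gamma(\psi))$ ranges exactly over $\Gamma\times\operatorname{im}J$, for the following subgroup $\Gamma\subset\pi_q(V)$.*

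- *For $p\ge2$, it is the image of $\ker\big(\pi_q(SO_k)\to\pi_q(SG_k,SG_{p+1})\big)$ under the projection $SO_k\to V$.*
- *For $p=1$, it consists of the classes $z(\mathrm i\circ(\mathrm{id}\times\alpha))$, where $\alpha\in\operatorname{Aut}(S^q)$ preserves orientation.*

**Corollary 3.** *Assume (A) and $2m\ge3p+3q+4$.*

*(a) Let $\psi$ be identical near $*\times S^q$. Then $g\psi=g$ if and only if $\mu(\gamma(\psi)\circ\lambda z(g))=0$.*

*(b) Submanifolds $g(T)$ and $g'(T)$ are isotopic if and only if*
$$z(g')\in z'+\Gamma+\mu(\operatorname{im}J\circ\lambda z')$$
*for some $z'\in\{z(g),\,z(g\sigma_1),\,z(g\sigma_2),\,z(g\sigma_1\sigma_2)\}$.*

*Modulo connected sums with knots, both statements hold under (A) and $2m\ge p+3q+4$.*

The case $\lambda z(g)=0$ of part (a) recovers the main theorem of [Sk14]. The next result shows that the constant 4 in that theorem cannot be replaced by 3. It also shows that (A) alone is not sufficient, even modulo knots.

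**Theorem 4.** *(a) There are an unlinked $g\in E^{15}(S^1\times S^8)$ and a twist $\psi$ such that $g\psi\ne g$.*

*(b) For each even $j\ge6$ there are an unlinked $g\in E^{5j+7}(S^3\times S^{4j+3})$ and a twist $\psi$ such that $g\psi\ne g\#u$ for every knot $u$.*

Let $K^m_{q,n}$ be the group of links $S^q\sqcup S^n\to S^m$ with unknotted components whose first component is null-homotopic in the complement of the second.

**Theorem 5.** *Under (A), the map $r$ is split injective and*
$$E^m(T)\cong E^m(D^{p+1}\times S^q)\oplus K^m_{q,n}\oplus E^m(S^n).$$

**Remark 6.** (a) Theorem 5 proves [Sk15, Conjecture 1.3]. The cases $p=0$ and $q\le p+1$ of that conjecture were known, and the decomposition was known up to an extension problem [Sk11, Sk15]. Our proof uses the latter result. The isomorphism of Theorem 2.a was known for $2m\ge2p+3q+4$; see [Sk02] and [Sk15, Corollary 1.5.a].

(b) The last term in Theorem 2.b can be non-zero. Take $p=3$, $q\equiv3\pmod4$, $q\ge11$ and $m=2q+1$. Quaternionic multiplication gives a class $z(g)$ for which $\lambda z(g)$ has degree one. The inclusion $\mathbb RP^q/\mathbb RP^{q-4}\to V$ is $2j$-connected. Since $4\mid j$, its source is the Thom space of a trivial bundle over $\mathbb RP^3$, and so retracts to $S^j$. Hence $\mu:\mathbb Z_{24}\to\pi_q(V)$ is injective, and twists turn $g$ into exactly 24 isotopy classes. For $p=1$, examples with $g\psi\ne g$ are given in [Sk14, Theorem 4].

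(c) Normalizing a vector field by the homotopy class of its push-off is classical for knots and links [Le65, Ha66']. A commented-out footnote in the arXiv source of [Sk14] conjectures that the obstruction to the homotopy used there is a composition of the linking coefficient with a $J$-class. In Theorem 2.b the factors are composed in the opposite order. Theorem 4.a is akin to the results on band sums in [Sk24].

(d) For $2m<3p+3q+4$ we do not compute the local knot in general. We do not know whether the bound $2m\ge p+3q+4$ is optimal. The case $m=2p+q+2$, allowed in [Sk14, Theorem 14.b], is not treated here.

### 1.2. Application to $S^p$-parametric embedded connected sum

Let $N$ be a compact connected oriented $n$-manifold and $e:S^p\times D^q\to\operatorname{Int}N$ an orientation-preserving embedding. For $f\in E^m(N)$ and $g\in E^m(T)$, the parametric connected sum $f\#_eg\in E^m(N)$ is defined in [Sk14, §2.3]. By [Sk14, Corollary 17], unlinkedness of $g$ suffices, in a range, for this sum to be independent of the framing of $e$. Here is the exact condition.

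**Corollary 7.** *Assume (A) and $2m\ge3n+4$. For $g\in E^m(T)$ the following are equivalent:*

- *for all $N$ and $f$, the sum $f\#_eg$ depends on $e$ only through the isotopy class of $e|_{S^p\times0}$;*
- *$\mu(\gamma\circ\lambda z(g))=0$ for all $\gamma\in\operatorname{im}J$.*

*For sums taken modulo knots, the equivalence holds under (A) and $2m\ge3n-2p+4$.*

## 2. Proofs

In §§2.1–2.2 every sign $\pm$ depends only on the dimensions. We regard elements of $E^m(D^{p+1}\times S^q)$ as knots $S^q\to S^m$ with $p+1$ independent normal vector fields. The hemispheres $D^q_\pm$ and $D^m_\pm$ are defined by the sign of the first coordinate of $\mathbb R^{q+1}$.

### 2.1. The canonical normal field and proof of Theorem 5

Let $g:T\to S^m$ be an embedding and put $C_g:=S^m-g(T)$. This space is simply connected. Its reduced homology is $\mathbb Z$ in degrees $j$, $k-1$, $m-p-1$ and is zero otherwise.

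Let $i\le k-1$. Since $k-1\le2j-2$, the Freudenthal theorem gives $\pi_i(C_g)\cong\pi_i^S(C_g)\cong\pi^S_{i+1}(S^m,C_g)$. The last group is a stable homotopy group of the Thom space of the normal bundle. So Spanier–Whitehead duality, in the form of [At61], gives an isomorphism
$$\mathcal D_g:\pi_i(C_g)\to\{T,S^{m-1-i}\}$$
onto the group of stable homotopy classes. It is compatible with Alexander duality and has the following standard properties.

- **(D1)** $\mathcal D_{g\psi}(\alpha)=\mathcal D_g(\alpha)\circ\psi$ and $\mathcal D_g(\alpha\circ\gamma)=\pm\gamma\circ\mathcal D_g(\alpha)$.
- **(D2)** Let $\alpha$ be the boundary of an embedded disk $\Delta$ transverse to $g$. Then $\mathcal D_g(\alpha)$ is the Pontryagin–Thom class of $g^{-1}(\Delta)$, framed by a suitably oriented normal framing of $\Delta$.

Define
$$x_g:=\mathcal D_g^{-1}[\mathrm{pr}_2]\in\pi_{k-1}(C_g),\qquad y_g:=\mathcal D_g^{-1}[c]\in\pi_j(C_g).$$
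By (D2), $y_g$ is a meridian of $g(T)$. Orient the sphere $S^j$ in the definition of $\mu$ so that it agrees with the meridian of $\mathrm i$.

Let $Y:=S^{k-1}\vee S^j$. Denote by $x,y$ the inclusions of the two spheres, and by $\rho:Y\to S^j$ the collapse of the first one. The map $(x_g,y_g):Y\to C_g$ is a homology isomorphism in degrees below $m-p-1$. So it is an isomorphism on $\pi_i$ for $i\le m-p-3$, and in particular for $i\le q$.

By a *field* we mean a unit vector field $v$ along $g(*\times S^q)$ normal to $g(T)$. It determines two elements:

- $\ell(g,v)\in\pi_q(Y)\cong\pi_q(C_g)$, the class of the push-off of $g|_{*\times S^q}$ along $v$;
- $s(g,v)\in E^m(D^{p+1}\times S^q)$, the knot $g|_{*\times S^q}$ framed by $v$ followed by the derivatives of $g$ along the standard basis of $T_*S^p$.

**Lemma 8.** *There is a field $v_g$ with $\rho\ell(g,v_g)=0$, and it is unique up to homotopy. For any field $v$, put $d:=\rho\ell(g,v)$. Then*
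$$\ell(g,v)=\ell(g,v_g)+y\circ d,\qquad s(g,v)=s(g,v_g)+\tau\mu(d).$$

*Proof.* Fields are sections of the normal sphere bundle $S^j\to E\to S^q$ of $g$ over $*\times S^q$. Regard $E$ as a subset of $C_g$. For $i\le q$ the composition
$$\pi_i(E)\to\pi_i(C_g)\cong\pi_i(Y)\xrightarrow{\ \rho\ }\pi_i(S^j)$$
is left inverse to the map induced by the inclusion of the fiber. So the boundary map $\pi_q(S^q)\to\pi_{q-1}(S^j)$ vanishes, and a section exists.

Up to homotopy, every section is obtained from a given one by altering it over a small disk by some $d\in\pi_q(S^j)$. Such an alteration adds $y\circ d$ to $\ell(g,v)$, and hence adds $d$ to $\rho\ell(g,v)$. It changes $s(g,v)$ by connected sum with the unknot framed by $\mu(d)$. All assertions follow. ∎

Put $s(g):=s(g,v_g)$ and $\ell(g):=\ell(g,v_g)$. By isotopy extension, these are isotopy invariants of $g$.

**Lemma 9.** *(a) We have $sr=\mathrm{id}$. Also $\ell(r\tau\zeta)=(\pm x)\circ\lambda\zeta$ for $\zeta\in\pi_q(V)$.*

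*(b) The map $s$ is a homomorphism.*

*(c) We have $s(g\#u)=s(g)$ and $\ell(g\#u)=\ell(g)$ for every $u\in E^m(S^n)$.*

*Proof of (a).* Let $f:D^{p+1}\times S^q\to S^m$ be an embedding with image $W$, and let $g:=f|_T$. Take a tubular neighborhood of $f(0\times S^q)$ which contains $W$ in its interior and whose projection restricts to $\mathrm{pr}_2\circ f^{-1}$ on $W$. By (D2), the boundary of a fiber represents $x_g$ when suitably oriented. This boundary is also a homotopy equivalence $S^{k-1}\to S^m-W$.

Let $v$ be the field tangent to $W$ and pointing out of $W$. Its push-off lies in $S^m-W$. So $\ell(g,v)$ factors through $x$, and $v=v_g$. Sliding the framed sphere from $f(*\times S^q)$ to $f(0\times S^q)$ shows that $s(g)=[f]$.

If $f=\tau\zeta$, the projection of the push-off to $S^{k-1}$ is the first vector of $\zeta$. This gives the second formula. ∎

*Proof of (b).* By the definition of the sum [Sk15, §2.1], we may choose representatives $g_+,g_-$ of the two summands as follows. The embedding $g_+$ equals $\mathrm i$ near $S^p\times D^q_-$ and maps $S^p\times\operatorname{Int}D^q_+$ into $\operatorname{Int}D^m_+$. The embedding $g_-$ satisfies the same conditions with the signs exchanged. The sum is represented by the embedding $g$ equal to $g_\pm$ on $S^p\times D^q_\pm$.

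Take $b_0\in\partial D^q_+$. The disk $b_0\times D^k$ lies in $\partial D^m_+$ and meets each of the three tori in $\mathrm i(S^p\times b_0)$. Its boundary and a meridian give a single map $Y\to\partial D^m_+-g(T)$. By (D2), this map represents the pair $(x,y)$ for each of $g_+,g_-,g$.

Put $C_\pm:=D^m_\pm-g(T)$. These spaces are simply connected, and they have the homology of $Y$ by the Thom isomorphism. The classes $x,y$ generate this homology, because their images in $C_g$ are generators. Hence $Y\to C_\pm$ are homotopy equivalences.

Let $v_0$ be the outward field of $\mathrm i$. Its push-off moves radially to $S^q\times*\subset\partial U$, and then contracts radially in $D^{q+1}\times*$. This contraction avoids $\mathrm i(T)$ and keeps the half over $D^q_\pm$ inside $D^m_\pm$.

Homotope $v_{g_\pm}$ so that it equals $v_0$ near $D^q_\mp$. Close up the push-off of $*\times D^q_\pm$ along $v_{g_\pm}$ by the above contraction of its boundary. We obtain classes $\ell_\pm\in\pi_q(C_\pm)\cong\pi_q(Y)$. The other half of the push-off for $g_\pm$, closed up in the same way, is null-homotopic. So $\ell_\pm=\ell(g_\pm)$.

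Let $v$ be the field for $g$ equal to $v_{g_\pm}$ over $D^q_\pm$. Then $\ell(g,v)=\ell_++\ell_-$, which is killed by $\rho$. Hence $v=v_g$. By construction, $s(g,v)$ is the framed connected sum $s(g_+)+s(g_-)$. ∎

*Proof of (c).* As in (b), represent $x_g$ and $y_g$ by boundaries of disks satisfying (D2). Fix a homotopy in $C_g$ from the push-off along $v_g$ to $(x_g,y_g)\circ\ell(g)$. Tie the knot $u$ in a small ball missing this homotopy, the two disks and $g(*\times S^q)$. The same disks, field and homotopy then compute $s$ and $\ell$ for $g\#u$. ∎

*Proof of Theorem 5.* Let $\operatorname{res}:E^m_\#(T)\to E^m(D^p\times S^q)$ be the restriction to a neighborhood of $*\times S^q$. Let $X$ be the kernel of the restriction $\operatorname{res}\circ\, r:E^m(D^{p+1}\times S^q)\to E^m(D^p\times S^q)$. By [Sk15, Lemma 1.1 and Theorem 1.2], for $m\ge2p+q+3$,
$$E^m(T)\cong E^m_\#(T)\oplus E^m(S^n)\qquad\text{and}\qquad\ker\operatorname{res}\cong X\oplus K^m_{q,n}.$$
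All these groups are finitely generated [Sk11, Theorem 1.6].

By Lemma 9, $s$ is a homomorphism on $E^m_\#(T)$ left inverse to $r$. So $E^m_\#(T)=\operatorname{im}r\oplus\ker s$.

Forgetting the first vector of $s(g)$ gives $\operatorname{res}(g)$. Hence $\ker s\subset\ker\operatorname{res}$, and therefore $\ker\operatorname{res}=rX\oplus\ker s$. Thus
$$X\oplus\ker s\cong X\oplus K^m_{q,n}.$$
Cancellation for finitely generated abelian groups gives $\ker s\cong K^m_{q,n}$. ∎

### 2.2. Proof of Theorem 2 and Corollaries 3, 7

We use the following results of [Sk14], valid under (A).

- **(S1)** If $\theta\in\operatorname{Aut}(T)$ is identical near $S^p\times*$, then $g\theta=g+\mathrm i\theta$ [Sk14, Lemma 6].
- **(S2)** If $\psi$ is a twist, then $\mathrm i\psi$ is isotopic to $\mathrm i$ [Sk14, Lemma 9].
- **(S3)** If $\psi$ is a twist, then $f\#_eg=f\#_{e\psi}(g\psi)$, where $D^q$ is identified with $D^q_-$ [Sk14, Theorem 16].

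The next two lemmas need no dimension restriction beyond (A).

**Lemma 10.** *Let $\psi$ be identical near $*\times S^q$. Define $h:Y\to Y$ by $hx=x\pm y\circ\gamma(\psi)$ and $hy=y$, with the sign given by (D1). Put $d:=\rho h\ell(g)$. Then*
$$s(g\psi)=s(g)-\tau\mu(d)\qquad\text{and}\qquad\ell(g\psi)=h\ell(g)-y\circ d.$$

*Proof.* The embeddings $g$ and $g\psi$ have the same complement. Since $\psi$ has degree one, $y_{g\psi}=y_g$. By (D1),
$$\mathcal D_{g\psi}(x_g)=[\mathrm{pr}_2\circ\psi]=[\mathrm{pr}_2]+\gamma(\psi)\circ[c].$$
So $x_g=x_{g\psi}\pm y_{g\psi}\circ\gamma(\psi)$, that is, $(x_g,y_g)\simeq(x_{g\psi},y_{g\psi})\circ h$.

The two embeddings coincide near $*\times S^q$. Hence $v_g$ is a field for $g\psi$, with
$$s(g\psi,v_g)=s(g)\qquad\text{and}\qquad\ell(g\psi,v_g)=h\ell(g).$$
Now apply Lemma 8 to $g\psi$ and $v_g$. ∎

The following decomposition is standard, cf. [Le69, Sa69].

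**Lemma 11.** *Every $\psi\in\operatorname{Aut}_0(T)$ is isotopic to some $\psi_\varphi\theta$ with $\theta$ identical near $S^p\times*$. For any such product, $\gamma(\psi_\varphi\theta)=\gamma(\psi_\varphi)=\pm J[\varphi]$.*

*Proof.* The embedding $\psi|_{S^p\times*}$ is homotopic to the inclusion by the Hurewicz theorem. It is isotopic to the inclusion because $n\ge2p+2$. By isotopy extension and uniqueness of tubular neighborhoods, we may assume that $\psi$ equals a twist $\psi_\varphi$ near $S^p\times*$. Put $\theta:=\psi_\varphi^{-1}\psi$.

The maps $\mathrm{pr}_2\psi_\varphi\theta$ and $\mathrm{pr}_2\psi_\varphi$ have the same framed preimage of $*$, namely $S^p\times*$ with the framing twisted by $\varphi$. This is the connected sum of the standardly framed $S^p\times*$ with a small framed sphere representing $\pm J[\varphi]$. ∎

*Proof of Theorem 2.a.* For $2m\ge p+3q+4$ we have $K^m_{q,n}=0$, and $\tau$ is an isomorphism. These are results of Haefliger; see [Sk15, §1.4, (L) and (D)]. By the proof of Theorem 5, $s$ is then an isomorphism on $E^m_\#(T)$. So $r\tau$ is an isomorphism, with inverse $z=\tau^{-1}s$.

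Local knots do not affect unlinkedness, so take $g=r\tau\zeta$. In the notation of Lemma 9.a, the inclusion $S^m-W\to S^m-g((-*)\times S^q)$ is a homotopy equivalence. So $g$ is unlinked exactly when the outward push-off is null-homotopic in $S^m-W$. This means $\lambda\zeta=0$. ∎

*Proof of Theorem 2.b.* Since $q\le2k-4$, the class $\lambda z(g)$ is a suspension. By Lemma 9.a,c we have $\ell(g)=\pm x\circ\lambda z(g)$.

Suppose that $\psi$ is identical near $*\times S^q$. In Lemma 10 we have $\rho hx=\pm\gamma(\psi)$, so $d=\pm\gamma(\psi)\circ\lambda z(g)$. Therefore
$$z(g\psi)=z(g)+\varepsilon\,\mu\big(\gamma(\psi)\circ\lambda z(g)\big).\tag{1}$$
In particular, $z(\mathrm i\psi)=0$.

In general, write $\psi=\psi_\varphi\theta$ as in Lemma 11. By (S1),
$$z(g\psi)=z(g\psi_\varphi)+z(\mathrm i\theta).$$
Taking $g=\mathrm i$ gives $z(\mathrm i\psi)=z(\mathrm i\theta)$. Now apply (1) to $\psi_\varphi$ and use $\gamma(\psi)=\gamma(\psi_\varphi)$. ∎

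*Proof of Theorem 2.c.* We may take $g(a,b)=(b,\zeta(b)a/2)$. The assertion on $\sigma_1$ is then immediate. Let $\sigma$ be a reflection of $\mathbb R^k$. The rotation $\sigma_2\times\sigma$ of $S^m$ carries $g\sigma_2$ to the embedding $(a,b)\mapsto(b,\sigma\zeta(\sigma_2b)a/2)$. Finally, $[\zeta\circ\sigma_2]=-[\zeta]$. ∎

*Proof of Theorem 2.d.* For $\psi=\psi_\varphi\theta$ the pair in question is $(z(\mathrm i\theta),\pm J[\varphi])$. Here $\theta$ and $[\varphi]\in\pi_p(SO_q)=\pi_p(SO)$ can be chosen independently. By (S1), the map $\theta\mapsto z(\mathrm i\theta)$ is a homomorphism. It remains to identify its image $\Gamma$.

*The case $p=1$.* Every $\theta$ is pseudo-isotopic to the composition of some $\mathrm{id}\times\alpha$ with a diffeomorphism supported in a disk; see [Sa69, §6] and [Kr04, proof of Lemma 2]. Pseudo-isotopic diffeomorphisms act equally, because concordance implies isotopy in codimension at least 3 [Hu70]. A diffeomorphism supported in a disk only adds a local knot [Sk14, Remark 2.e]. This gives the stated description.

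*The case $p\ge2$.* Let $FC^l_q$ be Haefliger's group of fully framed knots $S^q\to S^{q+l}$. We first show that $\tau\Gamma$ is the image of the map $FC^{p+1}_q\to E^m(D^{p+1}\times S^q)$ induced by $S^{n+1}\subset S^m$.

The torus $\mathrm i\psi(T)$ lies in $S^{n+1}$. Its outward normal in $S^{n+1}$ is orthogonal, hence homotopic, to a constant field normal to $S^{n+1}$. The push-off along the constant field lies in an open hemisphere missing the torus. So the outward normal is the canonical field, and $s(\mathrm i\psi)$ is a fully framed knot in $S^{n+1}$.

Conversely, take an embedding $f:D^{p+1}\times S^q\to S^{n+1}$. Its closed complement $M$ is simply connected and has the homology of $S^p$. Let $M_0\subset\operatorname{Int}M$ be a closed tubular neighborhood of an embedded $p$-sphere generating $H_p(M)$. Then $M-\operatorname{Int}M_0$ is a simply connected $h$-cobordism of dimension at least 7, hence a product. The $p$-sphere is unknotted in $S^{n+1}$ by general position. So the submanifold $f(T)$ is isotopic to $\mathrm i(T)$, that is, $rf=\mathrm i\psi$ for some $\psi\in\operatorname{Aut}(T)$. Since $\mathrm i\sigma_1=\mathrm i\sigma_2=\mathrm i$ in $E^m(T)$, we may take $\psi\in\operatorname{Aut}_0(T)$. Then $[f]=s(\mathrm i\psi)\in\tau\Gamma$.

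Now let $P_l$ be the homotopy pullback of $SG_l\to SG\leftarrow SO$. For $l\ge3$, Haefliger constructed isomorphisms $FC^l_q\cong\pi_q(P_l)$ compatible with increasing $l$ and with the maps from $\pi_q(SO_l)$ [Ha66, §§5–6]. The space $P_{p+1}$ is the homotopy pullback of $SG_{p+1}\to SG_k\leftarrow P_k$. So the image of $FC_q^{p+1}\to FC^k_q$ consists of the elements whose image in $\pi_q(SG_k)$ comes from $\pi_q(SG_{p+1})$.

Finally, $\pi_q(SO_k)\to FC^k_q$ is an isomorphism, because $E^m(S^q)=E^{m+1}(S^{q+1})=0$. Keeping only the first $p+1$ vectors of the framing gives the stated description. ∎

*Proof of Corollary 3.* Part (a) follows from Theorem 2.a,b. For part (b), the submanifolds are isotopic if and only if $g'=g\sigma\psi$ for some $\sigma\in\{\mathrm{id},\sigma_1,\sigma_2,\sigma_1\sigma_2\}$ and $\psi\in\operatorname{Aut}_0(T)$. Apply Theorem 2.a,b,d to $g\sigma$. ∎

*Proof of Corollary 7.* Two orientation-preserving embeddings $e$ with isotopic cores differ, up to isotopy, by a twist $\psi$. By (S3), $f\#_{e\psi}g=f\#_e(g\psi^{-1})$. So the first condition holds if all twists fix $g$. The converse follows by taking $N=T$, $f=\mathrm i$ and $e$ the inclusion.

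By Corollary 3.a and Lemma 11, all twists fix $g$ exactly when the second condition holds. The same argument works modulo knots, since a local knot in $g$ becomes a local knot in $f\#_eg$. ∎

### 2.3. Proof of Theorem 4

Both examples use a construction from [Sk11]. Take a link $S^q\sqcup S^n\to S^m$ with unknotted components. Move it so that the first component is $S^q\times0$ and the second component $S$ lies outside $U$. Put
$$g:=\mathrm i\#S.$$
Here the connected sum is taken along a thin tube around a generic arc. The tube is attached away from $(\pm*)\times S^q$ and $S^p\times*$, at a place where the chosen twist $\psi$ is the identity. Then $g\psi=(\mathrm i\psi)\#S$. Since $g=\mathrm i$ on $(\pm*)\times S^q$, the embedding $g$ is unlinked.

*Definition of the surgery invariant $\kappa(g)\in E^m(S^n)$* (cf. the map $\overline\sigma$ of [Sk15]). Span $g(S^p\times*)$ by an embedded $(p+1)$-disk which leaves $g(T)$ normally and otherwise misses it. Extend the $q$ derivatives of $g$ along $S^q$ to a normal $q$-frame on the disk. Let $\kappa(g)$ be the result of embedded surgery along this framed disk.

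The disk exists and is unique up to isotopy by general position, since $m\ge2p+q+3$. The frame exists and is unique up to homotopy, since the Stiefel manifold of $q$-frames in $\mathbb R^{m-p-1}$ is $(j-1)$-connected and $j-1\ge p+1$. So $\kappa$ is an isotopy invariant. Clearly $\kappa(\mathrm i)=0$.

*Proof of (a).* Here $p=1$, $q=8$, $n=9$, $k=7$ and $j=5$. We need three known facts.

1. The group $\pi_9(S^5)\cong\mathbb Z_2$ is generated by $\nu_5\eta_8=[\iota_5,\iota_5]$, whereas $\eta_5\circ\pi_9(S^6)=0$ [To62, Chapter V].
2. We have $K^{15}_{9,9}\cong\mathbb Z_2$; see [Ha66'] and [Sk15, §1.4, (L')].
3. Let $B_1,B_2,B_3$ be the 9-dimensional Borromean rings in $S^{15}$. The Haefliger trefoil $B_1\#B_2\#B_3$ is non-zero in $E^{15}(S^9)\cong\mathbb Z_2$. This is a result of Koytcheff [Ko22].

Let $S$ be the standard $S^9\subset S^{15}$. As the first component take $b\mapsto(b,\nu_5(b))$, $b\in S^8\subset S^9$, in the boundary $S^9\times S^5$ of a tubular neighborhood of $S$. This component represents $\nu_5$ in $S^{15}-S\simeq S^5$. It is unknotted because $E^{15}(S^8)=0$.

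Form $g$ from this link, and let $\psi$ be the twist by a generator of $\pi_1(SO_8)$. Use the disk $\mathrm i(D^2\times*)$ for surgery. Then
$$\kappa(g)=[S]=0\qquad\text{and}\qquad\kappa(g\psi)=[S'\#S],$$
where $S'\subset U$ is obtained from $\mathrm i\psi$ by surgery along a thin handle. We determine the link $S\sqcup S'$.

- By (S2), $[S']=\kappa(\mathrm i\psi)=0$.
- Under the composition $S^9\xrightarrow{S'}U\to S^8$, the preimage of $-*$ is the standard circle $S^1\times(-*)$ with the twisted framing. So this composition is $\eta_8$. Hence $S'$ represents $\nu_5\eta_8\ne0$ in $S^{15}-S$.
- The map $S:S^9\to S^{15}-S'\simeq S^5$ factors through $S^{15}-U\simeq S^6$. By fact 1 it is null-homotopic.

Thus $S\sqcup S'$ is a non-zero element of $K^{15}_{9,9}$.

The Whitehead link $(B_2\#B_3)\sqcup B_1$ also lies in $K^{15}_{9,9}$, because any two Borromean rings form a trivial link. In the complement of $B_2\sqcup B_3$, the ring $B_1$ represents the Whitehead product of the meridians, up to sign. So in the complement of $B_2\#B_3$ it represents $[\iota_5,\iota_5]\ne0$.

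By fact 2, the two links are isotopic. So $S'\#S$ is the Haefliger trefoil. By fact 3, $\kappa(g\psi)\ne\kappa(g)$. ∎

*Proof of (b).* Here $p=3$, $q=4j+3$, $n=4j+6$ and $Y=S^{j+3}\vee S^j$. We use Samelson brackets on $\pi_*(\Omega Y)$, which agree with Whitehead products up to sign. In this graded Lie algebra $x$ is even and $y$ is odd. Put
$$y_1:=[x,y],\quad y_2:=[x,y_1],\quad y_3:=[x,y_2],\qquad L:=[y_1,y_1]-2[y,y_2].$$
Then $L\in\pi_q(Y)$ and $y_3\in\pi_n(Y)$. Both vanish under the projections of $Y$ to its two spheres. The Jacobi identity gives
$$[x,L]+2[y,y_3]=0.$$

Haefliger's exact sequence ([Ha66', Theorem 1.3], see also [CFS14, §2.1]) implies the following. Suppose that $L\in\pi_q(Y)$ and $L'\in\pi_n(Y)$ vanish under the two projections, and that the Whitehead products $[L,x]$ and $[L',y]$ sum to zero. Then there is a link with unknotted components whose push-offs represent $L$ and $L'$ in its complement, with $x$ and $y$ the meridians.

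Apply this with $L'=\pm2y_3$, and form $g$ from the resulting link. The push-off of the first component is null-homotopic in the complement of that component. So it is $S^q\times*\subset\partial U$, which is also the outward push-off of $g(*\times S^q)$.

By (D2), the two meridians of the link are $x_g$ and $y_g$ up to sign. The signs do not matter, as $L$ has even degree in each letter. By general position, the tube misses a homotopy from the push-off to $L$. Since $\rho L=0$, the outward field is canonical and $\ell(g)=L$.

Let $\psi$ be the twist by a generator of $\pi_3(SO_q)$. In Lemma 10 we then have $hx=x+w$, where $w=y\circ\nu$ and $\nu$ generates $\pi_3^S\cong\mathbb Z_{24}$. Expand $hL$ by bilinearity. The terms containing $x$ are killed by $\rho$, and the remaining terms sum to $y\circ\rho hL$. So Lemma 10 gives
$$\ell(g\psi)-\ell(g)=2[[w,y],y_1]-2[y,[w,y_1]]-2[y,[x,[w,y]]].$$

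Since $\nu$ is a suspension, each bracket here equals, up to sign, the same bracket with $y$ in place of $w$, composed with $\nu$. Put $\beta:=[y,[y,y_1]]\in\pi_{4j}(Y)$. By the Jacobi identity,
$$[[y,y],y_1]=2\beta\qquad\text{and}\qquad[y,[x,[y,y]]]=2\beta.$$
Hence $\ell(g\psi)-\ell(g)=\beta\circ(t\nu)$, where $t=\pm4\pm2\pm4$. For any choice of signs $t\equiv2\pmod4$, so $t\nu\ne0$.

Up to sign, $\beta$ is the basic product $[y,[y,[y,x]]]$. By Hilton's theorem [Hi55], composition with $\beta$ is injective on $\pi_{4j+3}(S^{4j})$. So $\ell(g\psi)\ne\ell(g)$. By Lemma 9.c, $g\psi\ne g\#u$ for every $u$. ∎

## References

[At61] M. F. Atiyah, *Thom complexes*, Proc. London Math. Soc. 11 (1961), 291–310.

[CFS14] D. Crowley, S. Ferry and M. Skopenkov, *The rational classification of links of codimension >2*, Forum Math. 26 (2014); arXiv:1106.1455.

[Ha66] A. Haefliger, *Differentiable embeddings of $S^n$ in $S^{n+q}$ for $q>2$*, Ann. of Math. 83 (1966), 402–436.

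[Ha66'] A. Haefliger, *Enlacements de sphères en codimension supérieure à 2*, Comment. Math. Helv. 41 (1966–67), 51–72.

[Hi55] P. J. Hilton, *On the homotopy groups of the union of spheres*, J. London Math. Soc. 30 (1955), 154–172.

[Hu70] J. F. P. Hudson, *Concordance, isotopy, and diffeotopy*, Ann. of Math. 91 (1970), 425–448.

[Ko22] R. Koytcheff, *Graphing, homotopy groups of spheres, and spaces of long links and knots*, arXiv:2205.00635.

[Kr04] N. A. Krylov, *Relative mapping class group of $S^p\times D^q$*, arXiv:math/0409342.

[Le65] J. Levine, *A classification of differentiable knots*, Ann. of Math. 82 (1965), 15–50.

[Le69] J. Levine, *Self-equivalences of $S^n\times S^k$*, Trans. Amer. Math. Soc. 143 (1969), 523–543.

[Sa69] H. Sato, *Diffeomorphism group of $S^p\times S^q$ and exotic spheres*, Quart. J. Math. Oxford 20 (1969), 255–276.

[Sk02] A. Skopenkov, *On the Haefliger–Hirsch–Wu invariants for embeddings and immersions*, Comment. Math. Helv. 77 (2002), 78–124.

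[Sk08] A. Skopenkov, *Embedding and knotting of manifolds in Euclidean spaces*, London Math. Soc. Lecture Notes 347 (2008), 248–342.

[Sk11] M. Skopenkov, *When is the set of embeddings finite up to isotopy?*, Internat. J. Math. 26 (2015); arXiv:1106.1878.

[Sk14] A. Skopenkov, *How do autodiffeomorphisms act on embeddings?*, Proc. Roy. Soc. Edinburgh A 148 (2018); arXiv:1402.1853.

[Sk15] A. Skopenkov, *Classification of knotted tori*, Proc. Roy. Soc. Edinburgh A 150 (2020); arXiv:1502.04470.

[Sk24] A. Skopenkov, *The band connected sum and the second Kirby move for higher-dimensional links*, arXiv:2406.15367.

[To62] H. Toda, *Composition methods in homotopy groups of spheres*, Ann. of Math. Studies 49, Princeton, 1962.
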